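\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Extp}{\mathrm{Ext}_{\sim,s}(\mathcal{A},K(l^{p}))}
\begin{document}
\allowdisplaybreaks
\title{Brown-Douglas-Fillmore theory on $l^{p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $p\in(1,\infty)\backslash\{2\}$ and let $\mathcal{A}$ be a separable unital residually finite dimensional $C^{*}$-algebra. We show (i) that one representation of $\mathcal{A}$ on $l^{p}$ absorbs every other modulo compact operators, (ii) that $\mathrm{Ext}_{\sim,s}(\mathcal{A},K(l^{p}))$ is a group when $\mathcal{A}$ is nuclear, (iii) that its group of invertible elements is always isomorphic to the Hilbert space group $\mathrm{Ext}_{s}(\mathcal{A})^{-1}$, and (iv) that nevertheless some homomorphism from $C[0,1]$ into the Calkin algebra of $l^{p}$ does not lift.
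\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Brown, Douglas and Fillmore \cite{BDF1} classified the essentially normal operators on $l^{2}$ by their essential spectra and Fredholm indices. They also showed that such an operator is normal plus compact when its indices vanish. Both facts come from the group $\Ext(M)$ of extensions of $K(l^{2})$ by $C(M)$, which is the odd $K$-homology of the compact metric space $M$ \cite{BDF2}. By the theorems of Voiculescu \cite{Voiculescu} and Choi and Effros \cite{ChoiEffros}, the analogous semigroup $\Ext_{s}(\A)$ is a group for every separable unital nuclear $C^{*}$-algebra $\A$ (see \cite{Arveson}).

The corresponding theory on $l^{p}$, $p\neq2$, was begun by Boedihardjo \cite{B1}. He proved an absorption theorem under a domination hypothesis, and he found inequivalent trivial extensions by $C[0,1]$. He defined a semigroup $\Extp$ and showed that its invertible part is homotopy invariant. He showed that it is a group for $\A=C(M)$ with $M\subset\mathbb{R}^{d}$, and for the algebra generated by the regular representation of a countable amenable group. He also transferred extensions from $l^{2}$ to $l^{p}$ without changing Fredholm indices \cite{B1}, \cite{B3}. These are the closest earlier results that we know. They do not determine the group, even when $M$ is a circle.

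In this paper we compute the group. Let $p\in(1,\infty)\backslash\{2\}$ and let $\A$ be a separable unital residually finite dimensional $C^{*}$-algebra. By \cite{B2}, these are exactly the separable unital $C^{*}$-algebras that have trivial extensions on $l^{p}$. Let $\theta$ be the $l^{p}$ direct sum of a dense sequence of finite dimensional $*$-representations of $\A$, each repeated infinitely often. We prove the following.
\begin{enumerate}[(1)]
\item For every representation $\rho$ of $\A$ on $l^{p}$, the sum $\rho\oplus\theta$ is similar to $\theta$ modulo compact operators (Theorem \ref{absorb}).
\item If $\A$ is nuclear, then $\Extp$ is a group (Theorem \ref{group}).
\item There is an isomorphism $\Extp^{-1}\to\Ext_{s}(\A)^{-1}$ that preserves Fredholm indices (Theorem \ref{main}).
\end{enumerate}
Thus $\Ext_{\sim,s}(C(M),K(l^{p}))$ is isomorphic to $\Ext(M)$ for every compact metric space $M$. For single operators with a continuous functional calculus in the Calkin algebra, the essential spectrum and the indices become complete invariants once a fixed scalar type operator is added as a direct summand (Corollary \ref{bdf}).

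On $l^{2}$ that summand is unnecessary. On $l^{p}$ one might still hope that an extension whose class is zero must lift. This fails already for an interval. We construct an operator $T$ on $l^{p}$ with
\[\|f(T)\|_{e}\leq C\sup_{0\leq t\leq1}|f(t)|\]
for all polynomials $f$, such that no compact perturbation of $T$ is a scalar type spectral operator (Theorem \ref{nolift}). So the Brown-Douglas-Fillmore theorem is true on $l^{p}$ in its stable form and false in its lifting form. We obtain nothing new about the group algebras of \cite{B1}, or about noninvertible extensions by nonnuclear algebras.

Sections 2 and 3 are preparatory, and Section 4 contains the proofs of (1) and (2). In Section 5 we show that the class of an extension survives certain unbounded changes of norm. In Section 6 this is combined with the change of density of Johnson and Jones \cite{JJ}, with Rosenthal's spaces \cite{Rosenthal} and with the transfer method of \cite{B1}, \cite{B3} to prove (3). The counterexample occupies Sections 7-9. It uses only Lemma \ref{stein} from Sections 2-6.

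The scalars are complex, $1<p<\infty$ and $\frac1p+\frac1q=1$. We write $C_{p}$ for a constant that depends only on $p$ and may change from line to line. Homomorphisms are bounded. The quotient map onto a Calkin algebra is $\pi$, the essential norm is $\|\;\|_{e}$, and $S\equiv T$ means that $S-T$ is compact. On a direct sum of a sequence of spaces, in particular on $l^{p}$, the projection onto the first $m$ summands is $Q_{m}$. The symbols $\delta_{i},\delta_{i}'$ denote independent random signs.

A Banach space is a {\it $\lambda$-retract} if its identity factors through $l^{p}$ by two operators whose norms have product at most $\lambda$. It is a {\it retract} if this holds for some $\lambda$. An $l^{p}$ direct sum of countably many $\lambda$-retracts is a $\lambda$-retract. By \cite{Pelczynski}, finite dimensional Hilbert spaces are $C_{p}$-retracts, and infinite dimensional retracts are isomorphic to $l^{p}$.

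The letter $\A$ always denotes a separable unital residually finite dimensional $C^{*}$-algebra, and $a_{1},a_{2},\ldots$ is a dense sequence in it. An {\it extension} is a map $\psi:\A\to B(\X)$, where $\X$ is a retract, such that $\pi\circ\psi$ is a unital homomorphism. It is a {\it representation} if $\psi$ itself is a unital homomorphism. We write $\psi_{1}\cong\psi_{2}$ if there is an invertible $S$ with $S\psi_{1}(a)\equiv\psi_{2}(a)S$ for all $a$. The semigroup $\Extp$ of \cite{B1} is formed, under direct sum, by the extensions with $\pi\circ\psi$ bounded below. Two of these are identified when $\psi_{1}\oplus\rho_{1}\cong\psi_{2}\oplus\rho_{2}$ for representations $\rho_{1},\rho_{2}$ of the same kind. A superscript $-1$ denotes the group of invertible elements.

\section{Retracts, weights and band matrices}
In this section $H_{1},H_{2},\ldots$ are finite dimensional Hilbert spaces. A {\it weight} is a sequence $w$ of positive numbers, and $H_{w}$ is the Hilbert space direct sum of the $H_{i}$ with norm $|x|_{w}=(\sum_{i}w_{i}\|x_{i}\|^{2})^{1/2}$. We identify operators on direct sums with their block matrices. Products are matrix products, so an algebraic identity between matrices holds on every such sum on which the matrices are bounded.

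\begin{lemma}\label{stein}
Let $W_{1},\ldots,W_{k}$ be a Markov chain on a finite probability space $\Omega$. The projection $(g_{t})_{t}\mapsto(\E[g_{t}|W_{t}])_{t}$ on $L^{p}(\Omega;(\oplus_{t=1}^{k}H_{t})_{l^{2}})$ has norm at most $C_{p}$.
\end{lemma}
\begin{proof}
Stein's inequality \cite{Stein} states that $\|(\sum_{t}|\E[g_{t}|\mathcal{F}_{t}]|^{2})^{1/2}\|_{p}\leq C_{p}\|(\sum_{t}|g_{t}|^{2})^{1/2}\|_{p}$ for monotone $\sigma$-algebras $\mathcal{F}_{t}$. It extends to vector valued functions since $\|\E[g|\mathcal{F}]\|\leq\E[\|g\|\,|\mathcal{F}]$. By the Markov property, conditioning first on $W_{t},\ldots,W_{k}$ and then on $W_{1},\ldots,W_{t}$ is the same as conditioning on $W_{t}$. Apply the inequality twice.
\end{proof}

\begin{lemma}[cf. \cite{Rosenthal}]\label{rosenthal}
Let $p>2$ and let $w$ be a weight. Then $H_{1}\oplus\ldots\oplus H_{k}$ with the norm $\max\{(\sum_{i}\|x_{i}\|^{p})^{1/p},|x|_{w}\}$ is a $C_{p}$-retract.
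\end{lemma}
\begin{proof}
For the $i$ with $w_{i}>1$, replace $x_{i}$ by $w_{i}^{1/2}x_{i}$ and $w_{i}$ by $1$. This changes the norm by a factor of at most $2$, so we may assume that all $w_{i}\leq1$. Take independent events $\Omega_{i}$ of probabilities $c_{i}=w_{i}^{p/(p-2)}$. Rosenthal's inequality \cite{Rosenthal} states that, for independent $\xi_{i}\geq0$, the norm $\|\sum_{i}\xi_{i}\|_{p/2}$ is $C_{p}$-equivalent to the larger of $(\sum_{i}\E\xi_{i}^{p/2})^{2/p}$ and $\sum_{i}\E\xi_{i}$. Hence $x\mapsto(c_{i}^{-1/p}1_{\Omega_{i}}x_{i})_{i}$ is a $C_{p}$-isomorphic embedding into $L^{p}(\Omega;(\oplus H_{i})_{l^{2}})$. By Lemma \ref{stein}, the projection $(g_{i})\mapsto(1_{\Omega_{i}}\E[g_{i}|1_{\Omega_{i}}])$ onto its range has norm at most $C_{p}$.
\end{proof}

The next lemma is a vector valued form of the theorem of Johnson and Jones \cite{JJ}. The first step of the proof is Maurey's factorization argument.
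\begin{lemma}\label{weight}
Let $p>2$ and let $\mathcal{S}$ be a countable set of operators on $(\oplus_{i}H_{i})_{l^{p}}$. There is a weight $w$ such that all members of $\mathcal{S}$ are bounded on $H_{w}$ and the compact members of $\mathcal{S}$ are compact on $H_{w}$.
\end{lemma}
\begin{proof}
Let $\mathcal{K}$ be the positive part of the unit ball of $l^{p/(p-2)}$. Fix a contraction $T$ and $g\in\mathcal{K}$. For finitely many vectors $x^{(l)}$, the Khintchine-Kahane inequality gives
\[\sum_{l}|Tx^{(l)}|_{g}^{2}\leq\E\Big\|\sum_{l}\delta_{l}x^{(l)}\Big\|^{2}\leq C_{p}^{2}\Big(\sum_{i}\Big(\sum_{l}\|x_{i}^{(l)}\|^{2}\Big)^{\frac p2}\Big)^{\frac2p}=C_{p}^{2}\max_{g'\in\mathcal{K}}\sum_{l}|x^{(l)}|_{g'}^{2}.\]
The functions $g'\mapsto\sum_{l}(C_{p}^{2}|x^{(l)}|_{g'}^{2}-|Tx^{(l)}|_{g}^{2})$ form a convex set of continuous affine functions on the weakly compact convex set $\mathcal{K}$. By the minimax theorem there is $g^{T}\in\mathcal{K}$ with $|Tx|_{g}\leq C_{p}|x|_{g^{T}}$ for all $x$.

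Given contractions $T_{1},T_{2},\ldots$, start with a strictly positive $g_{0}\in\mathcal{K}$ and put $g_{n+1}=\sum_{k}2^{-k}g_{n}^{T_{k}}$ and $w=\sum_{n}2^{-n}g_{n}$. Then $|T_{k}x|_{w}^{2}\leq2^{k+1}C_{p}^{2}|x|_{w}^{2}$. So for any sequence of operators $T_{k}$ there is $w$ with $\|T_{k}\|_{B(H_{w})}\leq2^{k}C_{p}\|T_{k}\|$.

List $\mathcal{S}$ among the $T_{k}$ with $k$ odd. To each compact $T\in\mathcal{S}$ assign its own infinite set $I$ of even indices, and write $T=F+\sum_{k\in I}T_{k}$, where $F$ and the $T_{k}$ are finite matrices and $\|T_{k}\|\leq4^{-k}$. This series also converges in $B(H_{w})$.
\end{proof}

Let $G_{1},G_{2},\ldots$ be finite dimensional Hilbert spaces. A matrix of operators $T_{l,n}:G_{n}\to G_{l}$ is {\it almost banded} if $\sum_{d\in\mathbb{Z}}\sup_{n}\|T_{n+d,n}\|<\infty$. Such matrices form an algebra, and each is bounded on $(\oplus_{n}G_{n})_{l^{r}}$ for every $1<r<\infty$. It is compact there exactly when $\lim_{n}\|T_{n+d,n}\|=0$ for every $d$, a condition that does not involve $r$. This observation and the next lemma are the transfer method of \cite{B1}, \cite{B3}.
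\begin{lemma}\label{band}
Given finitely many operators on $H_{w}$, the summands of $H_{w}$ can be grouped into finite blocks $G_{1},G_{2},\ldots$ so that all these operators are almost banded.
\end{lemma}
\begin{proof}
Choose $0=m_{0}<m_{1}<\ldots$ so that $(I-Q_{m_{n+1}})TQ_{m_{n}}$ and $Q_{m_{n}}T(I-Q_{m_{n+1}})$ have norm at most $4^{-n}$ for each given $T$. Let $G_{n}$ be the range of $Q_{m_{n}}-Q_{m_{n-1}}$. Then $\|T_{l,n}\|\leq4^{2-\max(l,n)}$ when $|l-n|\geq2$.
\end{proof}

\section{Summands}
A {\it block representation} is an $l^{p}$ direct sum of countably many unital $*$-representations of $\A$ on finite dimensional Hilbert spaces. Fix a block representation $\theta=\oplus_{n}\theta_{n}$ with two properties: every term is repeated infinitely often; and for each $d$, the terms that act on $\mathbb{C}^{d}$ are dense, for pointwise convergence, among the unital $*$-representations on $\mathbb{C}^{d}$. Then $\theta\oplus\theta\cong\theta$ and $\|\theta(a)\|_{e}=\|a\|$.

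If $\eta$ is an extension and $P$ is an idempotent with $P\eta(a)\equiv\eta(a)P$ for all $a$, then $\eta_{P}(a)=P\eta(a)|_{\mathrm{ran}\,P}$ is an extension and $\eta_{P}\oplus\eta_{I-P}\cong\eta$. We say that $\psi$ is a {\it summand} of $\eta$ if there are operators $L,R$ with
\[L\psi(a)\equiv\eta(a)L,\qquad R\eta(a)\equiv\psi(a)R,\qquad RL\equiv I,\]
for all $a\in\A$. It is enough to check this for $a=a_{i}$. The relation is transitive.

\begin{lemma}\label{summand}
If $\psi$ is a summand of $\eta$, then $\psi\cong(\eta\oplus\theta)_{P}$ for some $P$. Every block representation is a summand of $\theta$.
\end{lemma}
\begin{proof}
Since $RL\equiv I$, there are finite rank operators $F_{1}$ into and $F_{2}$ out of the space of $\theta$ such that $RL+F_{2}F_{1}$ is invertible. Put $L_{1}x=(Lx,F_{1}x)$ and $R_{1}(y,y')=(RL+F_{2}F_{1})^{-1}(Ry+F_{2}y')$. These intertwine $\psi$ and $\eta\oplus\theta$ modulo compact operators, and $R_{1}L_{1}=I$. Take $P=L_{1}R_{1}$.

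Given a block representation $\oplus_{i}\rho_{i}$, choose distinct $n_{i}$ such that $\theta_{n_{i}}$ has the same dimension as $\rho_{i}$ and $\|\theta_{n_{i}}(a_{l})-\rho_{i}(a_{l})\|\leq\frac1i$ for $l\leq i$. Then $\oplus_{i}\rho_{i}\cong\oplus_{i}\theta_{n_{i}}$.
\end{proof}

A $*$-representation $\sigma$ on $H$ acts coordinatewise on $l^{p}(H)$, and we keep the name $\sigma$ for this action. The following patching argument goes back to \cite{Voiculescu} and \cite{Arveson}. It was adapted to $l^{p}$ in \cite[Sections 7 and 9]{B1}.
\begin{lemma}\label{patch}
Let $\psi$ be an extension on $l^{p}$ and let $\lambda\geq1$. Suppose that for every finite $\Omega\subset\A$ and $\epsilon>0$ there is $m\geq0$ with the following property. For each $m'>m$ there are a unital $*$-representation $\sigma$ on a finite dimensional Hilbert space $H$ and operators $V:l^{p}\to l^{p}(H)$ and $E:l^{p}(H)\to l^{p}$ of norm at most $\lambda$ such that, with $Q=Q_{m'}-Q_{m}$, the operators
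\[(V\psi(a)-\sigma(a)V)Q,\qquad Q(E\sigma(a)-\psi(a)E),\qquad(EV-I)Q\]
have norm at most $\epsilon$ for $a\in\Omega$. Then $\psi$ is a summand of $\theta$.
\end{lemma}
\begin{proof}
Let $m_{n}$ correspond to $\{a_{1},\ldots,a_{n}\}$ and $2^{-n}$. The commutators $[Q_{m},\psi(a)]$ tend to $0$ weakly in $K(l^{p})$, whose dual is the space of nuclear operators. So we can choose recursively convex combinations $A_{n}$ of the $Q_{m}$ such that $A_{n+1}A_{n}=A_{n}$, the operator $A_{n}$ is the identity on the first $n+m_{n+2}$ coordinates, and $\|[A_{n},\psi(a_{i})]\|\leq2^{-n}$ for $i\leq n$.

For $n\geq3$ put $D_{n}=A_{n}-A_{n-1}$ and $D_{n}'=A_{n+1}-A_{n-2}$. These diagonal contractions satisfy $D_{n}'D_{n}=D_{n}$ and are supported in some interval $(m_{n},m_{n}']$. Each coordinate is in the support of at most four of the $D_{n}'$. Take $\sigma_{n},V_{n},E_{n}$ for $m_{n}'$, let $\eta$ be the block representation $\oplus_{n\geq3}\sigma_{n}$, and define
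\[Lx=(V_{n}D_{n}x)_{n\geq3},\qquad R(y_{n})_{n\geq3}=\sum_{n\geq3}D_{n}'E_{n}y_{n}.\]
Both have norm at most $4\lambda$. For $a=a_{i}$, the $n$th terms of $L\psi(a)-\eta(a)L$, of $R\eta(a)-\psi(a)R$ and of $RL-(I-A_{2})$ are
\begin{gather*}
V_{n}[D_{n},\psi(a)]+(V_{n}\psi(a)-\sigma_{n}(a)V_{n})D_{n},\\
D_{n}'(E_{n}\sigma_{n}(a)-\psi(a)E_{n})+[D_{n}',\psi(a)]E_{n},\qquad D_{n}'(E_{n}V_{n}-I)D_{n}.
\end{gather*}
They have finite rank and norm $O(2^{-n})$. So $\psi$ is a summand of $\eta$, and Lemma \ref{summand} applies.
\end{proof}

\section{Absorption and invertibility}
\begin{lemma}\label{findim}
Let $\mathcal{F}$ be a finite dimensional $C^{*}$-algebra and let $\phi:\mathcal{F}\to B(l^{p})$ be a homomorphism. There are a unital $*$-representation $\sigma$ of $\mathcal{F}$ on a finite dimensional Hilbert space $H$ and operators $V:l^{p}\to l^{p}(H)$ and $E:l^{p}(H)\to l^{p}$ of norm at most $C_{p}\|\phi\|$ such that $V\phi(a)=\sigma(a)V$, $E\sigma(a)=\phi(a)E$ and $EV=\phi(1)$.
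\end{lemma}
\begin{proof}
Write $\mathcal{F}=\oplus_{k}M_{n_{k}}$, with matrix units $e_{ij}^{k}$. Let $H=\oplus_{k}\mathbb{C}^{n_{k}}\otimes\mathbb{C}^{n_{k}}$, with coordinates $(k,i,j)$, and let $\sigma$ act on the index $i$. Define
\[(Vx)_{kij}=n_{k}^{-1/2}\phi(e_{ji}^{k})x,\qquad Ey=\sum_{k,i,j}n_{k}^{-1/2}\phi(e_{ij}^{k})y_{kij}.\]
The three identities follow by multiplying matrix units. If $\zeta_{k}$ is a primitive $n_{k}$th root of unity, then $u=\sum_{k,i,j}\delta_{ki}\delta_{kj}'n_{k}^{-1/2}\zeta_{k}^{ij}e_{ji}^{k}$ is unitary. Khintchine's inequality for bilinear forms in $\delta,\delta'$, applied in each coordinate of $l^{p}$, gives $\|Vx\|^{p}\leq C_{p}\E\|\phi(u)x\|^{p}$. This bounds $V$. The adjoint of $E$ has the same form on $l^{q}$ and is bounded in the same way.
\end{proof}

\begin{theorem}\label{absorb}
Let $p\in(1,\infty)\backslash\{2\}$. Then $\rho\oplus\theta\cong\theta$ for every representation $\rho$ of $\A$.
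\end{theorem}
\begin{proof}
We first show that a representation $\rho$ on $l^{p}$ is a summand of $\theta$. By \cite[Theorem 2.1]{B2}, the set $\{\rho(a)x:\|a\|\leq1\}$ is relatively compact for each $x\in l^{p}$. So the strong closure of the image of the unitary group of $\A$ is a compact group. By the Peter-Weyl theorem, the union of the finite dimensional $\rho$-invariant subspaces is dense.

Since $l^{p}$ is reflexive, $\rho$ extends to a weak$^{*}$ continuous homomorphism $\widetilde{\rho}:\A^{**}\to B(l^{p})$ of the same norm. Let $\mathcal{G}$ be a finite dimensional invariant subspace and let $\mathcal{J}$ be the ideal of elements of $\A$ that annihilate it. Then $\A^{**}=\mathcal{J}^{**}\oplus\mathcal{F}$ with $\mathcal{F}$ finite dimensional. If $e$ is the unit of $\mathcal{F}$, then $\widetilde{\rho}(e)$ is the identity on $\mathcal{G}$. Lemma \ref{findim}, applied to $\widetilde{\rho}|_{\mathcal{F}}$, gives $V$ and $E$ of norm at most $C_{p}\|\rho\|$ that intertwine $\rho$ and $a\mapsto\sigma(ea)$ exactly, with $EV=\widetilde{\rho}(e)$. Taking $\mathcal{G}$ large makes $\|(EV-I)Q_{m'}\|$ as small as we wish. So Lemma \ref{patch} applies with $m=0$.

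Now let $\rho$ be any representation on a nonzero retract. The $l^{p}$ sum $\rho^{(\infty)}=\rho\oplus\rho\oplus\ldots$ acts on a space isomorphic to $l^{p}$. By Lemma \ref{summand}, $\rho^{(\infty)}\oplus\zeta\cong\theta$ for some extension $\zeta$. Since $\rho\oplus\rho^{(\infty)}\cong\rho^{(\infty)}$, the result follows.
\end{proof}
For $p=2$ the same conclusion holds whenever $\rho$ is similar to a $*$-representation \cite{Voiculescu}.

For $p\neq2$ and any extension $\psi$, let $[\psi]$ be the class of $\psi\oplus\theta$ in $\Extp$. By Theorem \ref{absorb},
\begin{equation}\label{classes}
[\psi_{1}]=[\psi_{2}]\quad\text{if and only if}\quad\psi_{1}\oplus\theta\cong\psi_{2}\oplus\theta.
\end{equation}
In particular, the invertible elements are the classes $[\rho_{P}]$ with $\rho$ a block representation.

\begin{lemma}\label{column}
Let $\A$ be nuclear and let $\psi$ be an extension on $l^{p}$. There is $\lambda$ such that, for all $d$ and every column $b=(b_{i})\in\A^{d}$, the operators
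\[V_{b}:l^{p}\to l^{p}(\mathbb{C}^{d}),\ x\mapsto(\psi(b_{i})x)_{i},\qquad E_{b}:l^{p}(\mathbb{C}^{d})\to l^{p},\ (y_{i})_{i}\mapsto\sum_{i}\psi(b_{i}^{*})y_{i}\]
have essential norm at most $\lambda\|b\|$, where $\|b\|=\|\sum_{i}b_{i}^{*}b_{i}\|^{1/2}$.
\end{lemma}
\begin{proof}
We use a theorem of Le Merdy \cite[Section 5]{LeMerdy}. Suppose that $\mathcal{L}$ has Pisier's property $(\alpha)$, as every subspace of an $L^{p}$ space does, and that $\phi$ is a homomorphism from a nuclear $C^{*}$-algebra into $B(\mathcal{L})$. Then there is $C$ such that
\[\E\Big\|\sum_{i,j}\delta_{i}\phi(b_{ij})x_{j}\Big\|\leq C\|(b_{ij})\|\,\E\Big\|\sum_{j}\delta_{j}x_{j}\Big\|\]
for all square matrices $(b_{ij})$ over the algebra and all $x_{j}\in\mathcal{L}$.

Take a free ultrapower of $l^{p}$, which is an $L^{p}$ space, and let $\mathcal{L}$ be the subspace given by the sequences that tend weakly to $0$ along the ultrafilter. Compact operators act as $0$ on $\mathcal{L}$, so $\psi$ induces a homomorphism $\phi:\A\to B(\mathcal{L})$. There is a weakly null sequence of unit vectors $x_{n}$ with $\|V_{b}x_{n}\|\to\|V_{b}\|_{e}$. Let $x\in\mathcal{L}$ be its class. By the Khintchine-Kahane inequalities and the case of one column above,
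\[\|V_{b}\|_{e}\leq C_{p}\E\Big\|\sum_{i}\delta_{i}\phi(b_{i})x\Big\|\leq C_{p}C\|b\|.\]
To bound $E_{b}$, apply this to the extension $a\mapsto\psi(a)^{*}$ on $l^{q}$ of the opposite algebra $\A^{\mathrm{op}}$. In that algebra the column $(b_{i}^{*})$ has norm $\|b\|$.
\end{proof}

\begin{theorem}\label{group}
Let $p\in(1,\infty)\backslash\{2\}$. If $\A$ is nuclear, then $\Extp$ is a group.
\end{theorem}
\begin{proof}
We verify the hypothesis of Lemma \ref{patch} for an extension $\psi$ on $l^{p}$. Fix $\Omega=\Omega^{*}$ and $\epsilon$. By nuclearity, the identity of $\A$ is a pointwise limit of compositions of unital completely positive maps $\alpha:\A\to M_{k}$ and $\beta:M_{k}\to\A$. Factoring the positive matrix $(\beta(e_{ij}))$ gives a column $c\in\A^{k^{2}}$ with $\beta(x)=c^{*}(x\otimes1_{k})c$. By Voiculescu's theorem (see \cite[Section 1.7]{BO}), $\alpha$ is a pointwise limit of maps $W^{*}\sigma_{0}(\cdot)W$, where $W$ is an isometry and $\sigma_{0}$ is a finite Hilbert space sum of the $\theta_{n}$.

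Put $\sigma=\sigma_{0}\otimes1_{k}$ and $b=(W\otimes1_{k})c$. Then $b^{*}b=1$, and we can make $b^{*}\sigma(a)b$ as close to $a$ as we wish on any finite set. Since
\[\|\sigma(a)b-ba\|^{2}=\|b^{*}\sigma(a^{*}a)b-b^{*}\sigma(a^{*})ba-a^{*}b^{*}\sigma(a)b+a^{*}a\|,\]
we can arrange that the column $r(a)=\sigma(a)b-ba$ has norm less than $\epsilon/\lambda$ for $a\in\Omega$, with $\lambda$ from Lemma \ref{column}. Now
\[\sigma(a)V_{b}-V_{b}\psi(a)\equiv V_{r(a)},\qquad E_{b}\sigma(a)-\psi(a)E_{b}\equiv E_{r(a^{*})},\qquad E_{b}V_{b}\equiv I.\]
Choose compact perturbations $V,E$ of $V_{b},E_{b}$ of norm at most $\lambda+1$. We have $\|T(I-Q_{m})\|\to\|T\|_{e}$ for operators out of $l^{p}$, and $\|(I-Q_{m})T\|\to\|T\|_{e}$ for operators into $l^{p}$. So any large $m$ has the required property. Thus $\psi$ is a summand of $\theta$, and $[\psi]$ is invertible by Lemma \ref{summand}.
\end{proof}

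\section{Change of norm}
Let $\rho_{1},\rho_{2},\ldots$ be unital $*$-representations of $\A$ on finite dimensional Hilbert spaces $H_{1},H_{2},\ldots$. A {\it lattice sum} is the completion of the algebraic direct sum of the $H_{i}$ in a norm that is a monotone function of $(\|x_{i}\|)_{i}$. The diagonal matrix $\rho(a)=\oplus_{i}\rho_{i}(a)$ has norm at most $\|a\|$ on every lattice sum $\X$. We write $\rho^{\X}$ when the space needs to be named. For lattice sums $\X,\Y$ and $t>0$, let $\X\cap t\Y$ be the lattice sum with norm $\max\{\|x\|_{\X},t\|x\|_{\Y}\}$.

\begin{lemma}\label{change}
Let $\X,\Y$ be lattice sums such that $\X$, $\Y$ and all the spaces $\X\cap t\Y$ are $\lambda$-retracts for one $\lambda$. If $p=2$, assume that $\X$ and $\Y$ are of the form $H_{w}$. Let $P$ be an idempotent matrix that is bounded on $\X$ and on $\Y$, with $[P,\rho(a)]$ compact on both for all $a$. Then $\rho_{P}^{\X}\oplus\theta\cong\rho_{P}^{\Y}\oplus\theta$.
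\end{lemma}
\begin{proof}
For $j\geq0$ let $\X_{j}\subset\Y$ be the lattice sum with norm $\max\{2^{-j}\|x\|_{\X},\|x\|_{\Y}\}$. By symmetry it is enough to compare $\X_{0}$ with $\Y$. We do this by an Eilenberg swindle along the $\X_{j}$.

Choose integers $0\leq m_{0}\leq m_{1}\leq\ldots$ tending to $\infty$ such that the norms of $\X_{j}$ and $\Y$ agree on the range of $Q_{m_{j}}$. Suppressing $j$, write
\[Q=Q_{m_{j}},\qquad Q'=I-Q,\qquad P'=I-P,\qquad C(a)=P\rho(a)P'.\]
For a matrix $T$, the number $|T|=\max\{\|T\|_{B(\X)},\|T\|_{B(\Y)}\}$ dominates the norm of $T$ on every $\X_{j}$. Since $\X$ and $\Y$ are reflexive, a matrix $K$ that is compact on both is a $|\;|$-limit of finite matrices. Hence
\begin{equation}\label{tails}
|Q'K|\to0\quad\text{and}\quad|KQ'|\to0\quad\text{as }j\to\infty.
\end{equation}

Let $\Z_{j}=P\X_{j}\oplus P'\Y$, viewed as a subspace of $\Y$ with the norm $\|Py\|_{\X_{j}}+\|P'y\|_{\Y}$. These spaces are retracts with a common constant. The inclusions $\X_{j}\to\Z_{j}\to\Y$ and the maps
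\begin{equation}\label{maps}
P:\Z_{j}\to\X_{j},\qquad P':\Y\to\Z_{j},\qquad Q:\Y\to\X_{j}
\end{equation}
are bounded uniformly in $j$. So the linear maps
\[\psi_{j}(a)=\rho(a)P+P'\rho(a)P'+PQC(a)=\rho(a)-PQ'C(a)\]
from $\A$ into $B(\Z_{j})$ are uniformly bounded. Let $\Psi=\oplus_{j\geq0}\psi_{j}$, and let $\eta$ be the representation $\oplus_{j\geq0}(\rho^{\X_{j}}\oplus\rho^{\Y})$.

We claim that $\Psi$ is an extension and a summand of $\eta$. Define $L_{j}:\Z_{j}\to\X_{j}\oplus\Y$ and $R_{j}:\X_{j}\oplus\Y\to\Z_{j}$ by
\[L_{j}y=(Q'Py,y),\qquad R_{j}(x,y)=PQ'x+Ny,\qquad\text{where }N=PQ+P'=I-PQ'.\]
They are uniformly bounded, and $R_{j}L_{j}=I+PQP'$ has the uniformly bounded inverse $I-PQP'$. As $Q$ commutes with $\rho(a)$, the four intertwining errors are
\begin{align*}
\psi_{j}(a)-\rho(a)&=-PQ'C(a)&&:\Z_{j}\to\Y,\\
Q'P\psi_{j}(a)-\rho(a)Q'P&=Q'[P,\rho(a)]P+Q'PQC(a)&&:\Z_{j}\to\X_{j},\\
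\psi_{j}(a)PQ'-PQ'\rho(a)&=[\rho(a),P]Q'&&:\X_{j}\to\Z_{j},\\
\psi_{j}(a)N-N\rho(a)&=PQC(a)Q'-PQ'C(a)Q-P'\rho(a)PQ'&&:\Y\to\Z_{j}.
\end{align*}
Each term is compact between the indicated spaces. By (\ref{tails}) and (\ref{maps}), each term other than $Q'PQC(a)$ tends to $0$ in norm. For $m\leq m_{j}$, the norm of that remaining term from $\Y$ to $\X_{j}$ is at most
\[|Q'PQ_{m}|\,|C(a)|+|P|\,|(I-Q_{m})C(a)|.\]
Letting $j\to\infty$ and then $m\to\infty$, we see that it tends to $0$ too. Hence $L=\oplus L_{j}$ and $R=\oplus R_{j}$ intertwine $\Psi$ and $\eta$ modulo compact operators, and $RL$ is invertible. It follows that $\Psi(a)\Psi(b)\equiv(RL)^{-1}R\eta(ab)L\equiv\Psi(ab)$. The operators $L$ and $(RL)^{-1}R$ now prove the claim.

By Lemma \ref{summand} and Theorem \ref{absorb}, there is $\zeta$ with $\Psi\oplus\zeta\cong\eta\oplus\theta\cong\theta$. (For $p=2$, the representation $\eta$ is similar to a $*$-representation and we use \cite{Voiculescu}.)

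The identity $\Z_{j}\to\Z_{j+1}$ and its inverse have norm at most $2$. The operator $\psi_{j+1}(a)-\psi_{j}(a)=PQ_{m_{j+1}}Q'C(a)$ has finite rank, and its norm on $\Z_{j+1}$ tends to $0$. Shifting the index therefore gives $\psi_{0}\oplus\Psi\cong\Psi$. Adding $\zeta$, we get $\psi_{0}\oplus\theta\cong\theta$. Finally $\psi_{0}\cong\rho_{P}^{\X_{0}}\oplus\rho_{P'}^{\Y}$, so
\[\rho_{P}^{\Y}\oplus\theta\cong\rho_{P}^{\Y}\oplus\psi_{0}\oplus\theta\cong\rho_{P}^{\X_{0}}\oplus\rho^{\Y}\oplus\theta\cong\rho_{P}^{\X_{0}}\oplus\theta.\qedhere\]
\end{proof}

\section{$\mathrm{Ext}_{\sim,s}(\mathcal{A},K(l^{p}))^{-1}$ does not depend on $p$}
Recall that $\Ext_{s}(\A)$ consists of the injective unital $*$-homomorphisms from $\A$ into $B(l^{2})/K(l^{2})$, up to conjugation by unitary operators on $l^{2}$. Its zero element is given by the Hilbert space sum $\theta^{(2)}$ of the $\theta_{n}$. If two such $*$-homomorphisms are conjugate by an invertible operator $S$, they are conjugate by the unitary $S(S^{*}S)^{-1/2}$. So (\ref{classes}) also describes equality in $\Ext_{s}(\A)$.

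If $\rho$ is a $*$-representation on a Hilbert space and $P$ is an idempotent commuting with it modulo compact operators, then $\rho_{P}(a)$ is a compact perturbation of the orthogonal compression of $\rho(a)$ to $\mathrm{ran}\,P$. So $\rho_{P}$ has a class in $\Ext_{s}(\A)^{-1}$. Every element of this group has the form $[\theta^{(2)}_{P}]$.

For an extension $\psi$ and an invertible matrix $u$ over $\A$, the operator $\psi(u)=(\psi(u_{ij}))$ is Fredholm, and its index depends only on $[\psi]$. These are the {\it indices} of $[\psi]$.

\begin{theorem}\label{main}
Let $p\in(1,\infty)\backslash\{2\}$ and let $\A$ be a separable unital residually finite dimensional $C^{*}$-algebra. There is an index preserving group isomorphism
\[\Phi:\Extp^{-1}\to\Ext_{s}(\A)^{-1}.\]
If $\A$ is nuclear, then $\Phi$ is an isomorphism from $\Extp$ onto $\Ext_{s}(\A)$.
\end{theorem}
\begin{proof}
Transposition of operators identifies $\Extp$ with $\Ext_{\sim,s}(\A^{\mathrm{op}},K(l^{q}))$, and $\Ext_{s}(\A)$ with $\Ext_{s}(\A^{\mathrm{op}})$. In both cases the index at $u$ becomes minus the index at the transpose of $u$. So we may assume that $p>2$.

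Write an invertible class as $[\rho_{P}]$, where $\rho$ is a block representation on $\X=(\oplus H_{i})_{l^{p}}$. Call a weight $w$ {\it adapted} if $P$ is bounded on $H_{w}$ and all $[P,\rho(a)]$ are compact there. Lemma \ref{weight}, applied to $P$ and the $[P,\rho(a_{i})]$, gives such a weight. Put
\[\Phi[\rho_{P}]=[\rho_{P}^{H_{w}}].\]
By Lemma \ref{change} with exponent $2$, the right side is the same for all adapted weights. It is also unchanged when $(\rho,P)$ is replaced by $(\rho\oplus\theta,P\oplus I)$.

{\it $\Phi$ is well defined.} Suppose that $[\rho_{P}]=[\widehat{\rho}_{\widehat{P}}]$. After the replacement just mentioned, (\ref{classes}) gives an invertible $S:\mathrm{ran}\,P\to\mathrm{ran}\,\widehat{P}$ that intertwines the two extensions modulo compact operators. On the space of $\rho\oplus\widehat{\rho}$, apply Lemma \ref{weight} to $P$, $\widehat{P}$, $SP$, $S^{-1}\widehat{P}$ and their commutators with the $(\rho\oplus\widehat{\rho})(a_{i})$. We obtain adapted weights for which $S$ is a similarity modulo compact operators between the two Hilbert space extensions. Clearly $\Phi$ is additive.

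{\it $\Phi$ is surjective.} Given $[\theta^{(2)}_{P}]$, group the summands so that $P$ is almost banded (Lemma \ref{band}). On the $l^{p}$ sum of the groups we have a block representation and a bounded idempotent $P$ with compact commutators. The constant weight is adapted and returns the given class.

{\it $\Phi$ is injective.} Suppose that $\Phi[\rho_{P}]=0$. We may assume that $\rho_{P}^{H_{w}}\cong\theta^{(2)}$ by an invertible operator $S$. Apply Lemma \ref{band}, on the direct sum of $H_{w}$ and the space of $\theta^{(2)}$, to $P$, $SP$ and $S^{-1}$. Each group splits as $G_{n}'\oplus G_{n}''$, with $G_{n}'$ in $H_{w}$ and $G_{n}''$ in the space of $\theta^{(2)}$. Let $\Y=(\oplus G_{n}')_{l^{p}}$. Boundedness and compactness of almost banded matrices do not depend on the exponent. So $S$ is a similarity modulo compact operators between $\rho_{P}^{\Y}$ and the block representation on $(\oplus G_{n}'')_{l^{p}}$, and $[\rho_{P}^{\Y}]=0$. For every $t>0$, the norm of $\X\cap t\Y$ is within a factor $2$ of the norm of an $l^{p}$ sum of spaces as in Lemma \ref{rosenthal}. Hence Lemma \ref{change} applies and gives $[\rho_{P}^{\X}]=[\rho_{P}^{\Y}]=0$.

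{\it $\Phi$ preserves indices.} Let $T=P\rho(u)P+I-P$, with $P$ acting diagonally. Choose $T'$ so that $I-T'T$ and $I-TT'$ have finite rank. Then $\mathrm{ind}\,T=\mathrm{tr}(I-T'T)-\mathrm{tr}(I-TT')$. Choose an adapted weight for which the entries of $T'$ are bounded as well. The same formula computes the index on $H_{w}$, and the traces depend only on the matrices.

The last assertion follows from Theorem \ref{group} and its Hilbert space version \cite{Arveson}.
\end{proof}

Let $M\subset\mathbb{C}$ be compact and let $z$ be the identity function. Call $T\in B(l^{p})$ {\it essentially scalar on $M$} if $\pi(T)=\phi(z)$ for a unital homomorphism $\phi:C(M)\to B(l^{p})/K(l^{p})$ that is bounded below. Let $D_{M}=\theta(z)$, for $\A=C(M)$.
\begin{corollary}\label{bdf}
Let $p\in(1,\infty)\backslash\{2\}$. For every nonempty compact metric space $M$, the semigroup $\Ext_{\sim,s}(C(M),K(l^{p}))$ is a group isomorphic to $\Ext(M)$. If $M\subset\mathbb{C}$ and $T_{1},T_{2}$ are essentially scalar on $M$, then the following are equivalent.
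\begin{enumerate}[(1)]
\item $T_{1}\oplus D_{M}$ is similar to a compact perturbation of $T_{2}\oplus D_{M}$.
\item $\mathrm{ind}(T_{1}-\lambda)=\mathrm{ind}(T_{2}-\lambda)$ for all $\lambda\in\mathbb{C}\backslash M$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first assertion is a case of Theorem \ref{main}. Clearly (1) implies (2). For planar $M$, an element of $\Ext(M)$ is determined by its indices at the functions $z-\lambda$ \cite{BDF1}. So (2) implies (1) by Theorem \ref{main} and (\ref{classes}).
\end{proof}

\section{Colored graphs}
We turn to the counterexample. It is assembled from finite dimensional pieces on which a certain approximate spectral projection cannot exist. The difficulty is that a lifting could borrow room from other pieces. In this section and the next we build norms that prevent this.

Let $G$ be the free group on three generators and let $|g|$ denote word length. At most $7^{r}$ elements have length at most $r$. A finite $G$-set $\Gamma$ carries its uniform probability measure $\mu$ and the operator $\mathcal{M}$ that averages a function over the generators and their inverses. Fix an integer $\Lambda\geq2$. The {\it walk} on $\Gamma$ is the Markov chain $W_{1},\ldots,W_{\Lambda}$ in which $W_{1}$ has distribution $\mu$ and each step applies one of these six elements at random.

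\begin{lemma}\label{graphs}
There are disjoint finite $G$-sets $\Gamma_{1},\Gamma_{2},\ldots$, a map $c$ from their union into a finite set, and random partitions $\mathcal{P}_{n}$ of $\Gamma_{n}$ with the following properties. Here $\kappa_{n}(v,v')$ is the probability that $v$ and $v'$ lie in the same cell of $\mathcal{P}_{n}$.
\begin{enumerate}[(i)]
\item The expected number of cells of $\mathcal{P}_{n}$ visited by an independent walk on $\Gamma_{n}$ is at most $2$.
\item Let $m,n\in\mathbb{N}$. For $1\leq t\leq\Lambda$, let $f_{t}:\Gamma_{m}\to[0,\infty)$ and let $\tau_{t}$ map the support of $f_{t}$ into $\Gamma_{n}$, with $c(\tau_{t}u)=c(u)$ and $\tau_{t}u\neq u$. Then the walk on $\Gamma_{m}$ satisfies
\[\sum_{s,t=1}^{\Lambda}\E\big[f_{s}(W_{s})f_{t}(W_{t})\kappa_{n}(\tau_{s}W_{s},\tau_{t}W_{t})\big]\leq9\sum_{t=1}^{\Lambda}\|f_{t}\|_{L^{2}(\mu)}^{2}.\]
\end{enumerate}
\end{lemma}
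\begin{proof}
The nonbipartite $6$-regular Ramanujan Cayley graphs of \cite{LPS} give $G$-sets $B_{1},B_{2},\ldots$ of strictly increasing sizes whose graphs have girth greater than $\Lambda^{2}$, and on which $\mathcal{M}$ has norm at most $\frac{\sqrt5}{3}<\frac34$ on functions of mean zero. We use their $\mathbb{Z}/2$-homology covers and the walls in them, as in \cite{AGS}.

Let $\Gamma_{n}$ consist of the pairs $(x,\omega)$, where $x\in B_{n}$ and $\omega$ is a set of edges of $B_{n}$. Sets are added modulo $2$. A generator or its inverse acts by $g(x,\omega)=(gx,\omega+\{e\})$, where $e$ is the edge from $x$ to $gx$. Note that $|\Gamma_{n}|=|B_{n}|8^{|B_{n}|}\leq16^{|B_{n}|}$. Let $\partial\omega$ be the set of vertices of odd degree in $\omega$. Then $\partial\omega+\{x\}$ is invariant under $G$.

Select each edge of $B_{n}$ independently with probability $1/\Lambda$, and call the resulting set $\mathcal{E}$. The cells of $\mathcal{P}_{n}$ are the level sets of $(x,\omega)\mapsto(\partial\omega+\{x\},\omega\cap\mathcal{E})$. Each step of the walk changes the cell with probability $1/\Lambda$, which proves (i).

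Suppose that $v=(x,\omega)$ and $v'=(x',\omega')$ satisfy $\kappa_{n}(v,v')>1/\Lambda$. Then $\partial(\omega+\omega')=\{x\}+\{x'\}$ and $(1-1/\Lambda)^{|\omega+\omega'|}>1/\Lambda$. So $\omega+\omega'$ has at most $\Lambda^{2}$ edges. It contains no cycle, and hence it is a path from $x$ to $x'$, possibly empty. Thus
\begin{equation}\label{close}
\kappa_{n}(v,v')>1/\Lambda\quad\text{implies}\quad v'=hv\text{ for some }h\text{ with }|h|\leq\Lambda^{2}.
\end{equation}

The coloring has two parts. First choose greedily a coloring $c_{0}$ with $7^{\Lambda^{2}+\Lambda}$ colors such that $c_{0}(gv)\neq c_{0}(v)$ whenever $gv\neq v$ and $|g|\leq\Lambda^{2}+\Lambda$.

For the second part, let $G$ act diagonally on $\Gamma_{m}\times\Gamma_{n}$, and call two points adjacent if an element of length at most $\Lambda$ takes one to the other. Put $\nu=\max(m,n)$ and $\ell=\lceil|B_{\nu}|/\Lambda\rceil$. A {\it pattern} is a connected set of $\ell$ points $(u,v)\in\Gamma_{m}\times\Gamma_{n}$ with $u\neq v$, in which each $u$ occurs at most twice as a first coordinate. By traversing a spanning tree we see that there are at most $|\Gamma_{\nu}|^{2}7^{2\Lambda\ell}\leq(256\cdot49)^{\Lambda\ell}$ patterns.

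Let $c_{1}$ color all points independently and uniformly with $N=(16\cdot256\cdot49)^{4\Lambda}$ colors. The pairs in a pattern are the edges of a loopless graph with at least $\ell/2$ nonisolated vertices, and this graph contains a forest with at least $\ell/4$ edges. So the probability that $c_{1}(u)=c_{1}(v)$ throughout a given pattern is at most $N^{-\ell/4}$. For given $m,n$, the probability that this happens for some pattern is at most $16^{-\Lambda\ell}\leq16^{-\nu}$. Since $\sum_{\nu}2\nu16^{-\nu}<1$, we can fix $c_{1}$ so that it never happens. Define
\[c(u)=\big((c_{0}(gu))_{|g|\leq\Lambda},\,c_{1}(u)\big).\]

To prove (ii), fix $s\leq t$ and let $g$ be the product of the steps from time $s$ to time $t$, so that $W_{t}=gW_{s}$. The event $\kappa_{n}\leq1/\Lambda$ contributes at most $\Lambda^{-1}\|f_{s}\|\|f_{t}\|$ to the $(s,t)$ term. Outside this event, the points $\tau_{t}W_{t}$ and $g\tau_{s}W_{s}$ are within distance $\Lambda^{2}+\Lambda$ by (\ref{close}). Both have $c_{0}$-color $c_{0}(W_{t})$, so they are equal. The remaining contribution is therefore at most
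\[|\Gamma_{m}|^{-1}\langle\mathcal{M}^{t-s}\widetilde{f}_{t},\widetilde{f}_{s}\rangle_{l^{2}(\Gamma_{m}\times\Gamma_{n})},\]
where $\widetilde{f}_{t}(u,\tau_{t}u)=f_{t}(u)$ and $\widetilde{f}_{t}$ vanishes off the graph of $\tau_{t}$.

This inner product is a sum over the connected components of the union of the graphs of $\tau_{s}$ and $\tau_{t}$. By the choice of $c_{1}$, each component has at most $|B_{\nu}|/\Lambda$ points. Let $f,f'$ be the restrictions of $\widetilde{f}_{t},\widetilde{f}_{s}$ to one component. Let $F(x),F'(x)$ be their $l^{2}$ norms on the fiber over $x$ of the equivariant map $\Gamma_{m}\times\Gamma_{n}\to B_{\nu}$. By the Cauchy-Schwarz inequality and the spectral bound,
\begin{align*}
\langle\mathcal{M}^{t-s}f,f'\rangle\leq\langle\mathcal{M}^{t-s}F,F'\rangle&\leq(\tfrac34)^{t-s}\|F\|_{2}\|F'\|_{2}+|B_{\nu}|^{-1}\|F\|_{1}\|F'\|_{1}\\&\leq\big((\tfrac34)^{t-s}+\Lambda^{-1}\big)\|f\|_{2}\|f'\|_{2}.
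\end{align*}
Summing over the components, we find that the whole $(s,t)$ term is at most $((\frac34)^{|t-s|}+\frac2\Lambda)\|f_{s}\|\|f_{t}\|$. This symmetric matrix of coefficients has row sums at most $9$, and (ii) follows.
\end{proof}

\section{Diagonals of color preserving operators}
Let $p>2$ and keep the notation of Lemma \ref{graphs}. For a finite dimensional Hilbert space $H$, let $X_{p}(\Gamma_{n},H)$ be the space of functions $f:\{1,\ldots,\Lambda\}\times\Gamma_{n}\to H$ with norm
\[\|f\|=\Big(\E\Big(\sum_{t=1}^{\Lambda}\|f(t,W_{t})\|^{2}\Big)^{\frac p2}\Big)^{\frac1p}.\]
Let $H_{1},H_{2},\ldots$ be finite dimensional Hilbert spaces, possibly zero, and let $X_{p}=(\oplus_{n}X_{p}(\Gamma_{n},H_{n}))_{l^{p}}$. A pair $(t,v)$ is a {\it site}, and its {\it color} is $(t,c(v))$. An operator $S$ on $X_{p}$ has a matrix indexed by sites. It is {\it color preserving} if its entries between sites of different colors are zero. Its diagonal entry at $(t,v)$ is denoted by $S[t,v]$.

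\begin{lemma}\label{diagonal}
There is $\epsilon_{p}>0$, depending only on $p$, with the following property. If $S,S'$ are color preserving operators on $X_{p}$, then for every $n$ there is a site $(t,v)$ with $v\in\Gamma_{n}$ such that
\[\|(SS')[t,v]-S[t,v]S'[t,v]\|\leq C_{p}\Lambda^{-\epsilon_{p}}\|S\|\|S'\|.\]
\end{lemma}
\begin{proof}
Assume that $\|S\|=\|S'\|=1$ and $H_{n}\neq0$. Let $\Delta$ be the minimum of the left side over the sites with $v\in\Gamma_{n}$. For each such site choose unit vectors $\xi_{t,v},\eta_{t,v}\in H_{n}$ at which the norm on the left is attained as a matrix coefficient. Define contractions $A:X_{p}(\Gamma_{n},\mathbb{C})\to X_{p}$ and $B:X_{p}\to X_{p}(\Gamma_{n},\mathbb{C})$ by
\[Af=S'(f\xi),\qquad(By)(t,v)=\langle(Sy)(t,v),\eta_{t,v}\rangle.\]
Take adjoints for the pairing $\sum_{t,u}\mu(u)\langle f(t,u),g(t,u)\rangle$, where $\mu(u)=1/|\Gamma_{m}|$ for $u\in\Gamma_{m}$. By H\"older's inequality and Lemma \ref{stein}, $B^{*}:X_{q}(\Gamma_{n},\mathbb{C})\to X_{q}$ has norm at most $C_{p}$.

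Below, $v$ ranges over $\Gamma_{n}$ and $u$ over the union of all the $\Gamma_{m}$. Let $e_{t,v}$ be the indicator of a site and put
\[\alpha_{t}(u,v)=\|(Ae_{t,v})(t,u)\|,\qquad\beta_{t}(u,v)=\|(B^{*}e_{t,v})(t,u)\|.\]
The functions $Ae_{t,v}$ and $B^{*}e_{t,v}$ are supported on the sites $(t,u)$ with $c(u)=c(v)$. Expanding the matrix product $SS'$ gives $\mu(v)\Delta\leq\sum_{u\neq v}\mu(u)\alpha_{t}(u,v)\beta_{t}(u,v)$. So for every $t$,
\begin{equation}\label{d0}
\Delta\leq\sum_{u}\mu(u)\sum_{v\neq u}\alpha_{t}(u,v)\beta_{t}(u,v).
\end{equation}
For $U\subset\Gamma_{n}$ let $F_{t}^{U}(u)$ and $G_{t}^{U}(u)$ be the $l^{2}$ norms of $\alpha_{t}(u,\cdot)$ and $\beta_{t}(u,\cdot)$ on $U$. Apply $A$ to $\sum_{v\in U}\delta_{v}e_{t,v}$, and apply $B^{*}$ to $e_{t,v}$ and to $\sum_{t}\sum_{v\in U}\delta_{v}e_{t,v}$. Averaging over the signs gives
\begin{gather}
\sum_{u}\mu(u)F_{t}^{U}(u)^{p}\leq\mu(U),\qquad\sum_{u}\mu(u)\beta_{t}(u,v)^{q}\leq C_{p}\mu(v),\label{d1}\\
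\sum_{m}\E_{m}\Big(\sum_{t}G_{t}^{U}(W_{t})^{2}\Big)^{\frac q2}\leq C_{p}\Lambda^{\frac q2}\,\mathbb{P}(\text{the walk on }\Gamma_{n}\text{ visits }U),\label{d2}
\end{gather}
where $\E_{m}$ refers to the walk on $\Gamma_{m}$.

Let $\gamma_{t}(u)=\max_{v\neq u}\alpha_{t}(u,v)\beta_{t}(u,v)$. When this is positive, let $\tau_{t}u$ be a point where it is attained. Put $\Sigma=\sum_{t,u}\mu(u)\gamma_{t}(u)$. We estimate $\Sigma$ from both sides.

Define $\vartheta\in(0,1)$ by $\frac{1}{1-\vartheta}=\frac12+\frac1q$, and let $N_{t}(u)=\|\alpha_{t}(u,\cdot)\|_{2}\|\beta_{t}(u,\cdot)\|_{q}$. By (\ref{d1}) and H\"older's inequality, $\sum_{u}\mu(u)N_{t}(u)\leq C_{p}$. In particular $\Sigma$ is finite. The inner sum in (\ref{d0}) is at most $\gamma_{t}(u)^{\vartheta}N_{t}(u)^{1-\vartheta}$. Hence $\Delta\leq C_{p}(\sum_{u}\mu(u)\gamma_{t}(u))^{\vartheta}$ for every $t$, and so
\begin{equation}\label{d3}
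\Delta\leq C_{p}(\Sigma/\Lambda)^{\vartheta}.
\end{equation}

Next, let $\int$ denote the operation $\E_{\mathcal{P}_{n}}\sum_{U\in\mathcal{P}_{n}}\sum_{m}\E_{m}$. Consider the vectors $F,G,h\in\mathbb{R}^{\Lambda}$ with entries
\[F_{t}^{U}(W_{t}),\qquad G_{t}^{U}(W_{t}),\qquad\gamma_{t}(W_{t})1_{U}(\tau_{t}W_{t}).\]
Then $0\leq h\leq FG$ entrywise and $\int\|h\|_{1}=\Sigma$. Let $\frac1r=\frac1p+\frac12$, so that $r>1$. By (\ref{d1}), (\ref{d2}) and Lemma \ref{graphs}(i),
\[\int\|h\|_{r}\leq\Big(\int\|F\|_{p}^{p}\Big)^{\frac1p}\Big(\int\|G\|_{2}^{q}\Big)^{\frac1q}\leq C_{p}\Lambda^{\frac1r}.\]
By Lemma \ref{graphs}(ii), applied to $f_{t}=\gamma_{t}^{1/2}$ on each $\Gamma_{m}$,
\[\int\|h\|_{1/2}=\sum_{m}\sum_{s,t}\E_{m}\big[\gamma_{s}(W_{s})^{\frac12}\gamma_{t}(W_{t})^{\frac12}\kappa_{n}(\tau_{s}W_{s},\tau_{t}W_{t})\big]\leq9\Sigma.\]
Since $\frac12<1<r$, there is $b\in(0,1)$, depending only on $p$, with $\|h\|_{1}\leq\|h\|_{1/2}^{b}\|h\|_{r}^{1-b}$. Therefore $\Sigma\leq(9\Sigma)^{b}(C_{p}\Lambda^{1/r})^{1-b}$, which gives $\Sigma\leq C_{p}\Lambda^{1/r}$. By (\ref{d3}), the result holds with $\epsilon_{p}=\vartheta(\frac12-\frac1p)$.
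\end{proof}

\section{An extension by $C[0,1]$ that does not lift}
Let $V_{n}$ be the Hilbert space with orthonormal basis $(e_{i})_{|i|\leq3n}$. Define
\[Y_{n}e_{i}=\max\{-1,\min\{1,\tfrac in\}\}e_{i},\qquad S_{n}e_{i}=\min\{1,3-\tfrac{|i|}{n}\}e_{i+1}.\]
Let $P_{n}^{+}$ and $P_{n}^{-}$ be the projections onto the coordinates $i\geq n$ and $i\leq-n$. The following index obstruction is of the kind familiar from almost commuting matrices \cite{Voiculescu2}, \cite{Davidson}.

\begin{lemma}\label{index}
There is no bounded sequence of operators $R_{k}\in B(V_{n})$, where $n=n(k)$, such that
\[R_{k}^{2}-R_{k},\quad[R_{k},S_{n}],\quad(R_{k}-I)P_{n}^{+},\quad P_{n}^{+}(R_{k}-I),\quad R_{k}P_{n}^{-},\quad P_{n}^{-}R_{k}\]
all tend to $0$ in norm.
\end{lemma}
\begin{proof}
Suppose that there is one. Up to an error tending to $0$, the operator $R_{k}$ is the sum of $P_{n}^{+}$ and its own compression to the coordinates $|i|<n$. By the holomorphic functional calculus, these compressions are within $o(1)$ of idempotents. So for large $k$ there is an idempotent $R_{0}$ on the coordinates $|i|<n$ such that $R=R_{0}+P_{n}^{+}$ satisfies $\|[R,S_{n}]\|<1$.

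Extend $R$ to $l^{2}(\mathbb{Z})$ by $I$ for $i>3n$ and by $0$ for $i<-3n$, and let $U$ be the bilateral shift. The matrices $[R,U]$ and $[R,S_{n}]$ have the same nonzero entries, so $\|R-URU^{-1}\|<1$. The idempotents $R$ and $URU^{-1}$ both preserve the span of $e_{-n},\ldots,e_{n}$, where their ranks are $\mathrm{rank}\,R_{0}+1$ and $\mathrm{rank}\,R_{0}$. But idempotents at distance less than $1$ have equal ranks.
\end{proof}

Lin's theorem \cite{Lin} states that a contractive matrix with small self-commutator is close to a normal matrix, uniformly in the dimension. Since $\|[S_{n},S_{n}^{*}]\|\leq2/n$, there are normal contractions $N_{n}$ on $V_{n}$ with $\|N_{n}-S_{n}\|\to0$. We now define a norm that forces bounded operators almost to commute with $N_{n}$.

Let $p>2$ and $\chi=\frac13(\frac12-\frac1p)$. Fix $k,K\in\mathbb{N}$. For $j=(j_{1},j_{2})\in\{0,\ldots,k\}^{2}$, let $V_{n,j}$ be the spectral subspace of $N_{n}$ for the square
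\[\{z:\lfloor k(1+\mathrm{Re}\,z)/2\rfloor=j_{1},\ \lfloor k(1+\mathrm{Im}\,z)/2\rfloor=j_{2}\}.\]
Let $I_{j}$ and $I_{j}'$ be independent random subsets of $\{1,\ldots,K\}$ that contain each element independently, with probabilities $2^{-j_{1}}$ and $2^{-j_{2}}$ respectively. For a $K\times K$ array $x$ of vectors in a Hilbert space, put
\[|x|_{j}=2^{(\frac1p+\chi)(j_{1}+j_{2})}\Big(\E\Big(\sum_{s\in I_{j},\,s'\in I_{j}'}\|x_{s,s'}\|^{2}\Big)^{\frac p2}\Big)^{\frac1p}.\]
A random set of density $2a$ is the disjoint union of two random sets of density $a$. This and monotonicity give
\begin{equation}\label{neighbor}
|x|_{j}\leq8|x|_{j'}\quad\text{when }\|j-j'\|_{\infty}\leq1.
\end{equation}
Let $H_{n}$ be the Hilbert space of $K\times K$ arrays with entries in $V_{n}$. It carries a second norm $|x|=(\sum_{j}|x^{j}|_{j}^{p})^{1/p}$, where $x^{j}$ is the component of $x$ with entries in $V_{n,j}$.

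\begin{lemma}\label{local}
For every $k$ there is $K$ such that the following holds for all $n$. If $R_{s,s'}\in B(V_{n})$ and the map $(x_{s,s'})\mapsto(R_{s,s'}x_{s,s'})$ is a contraction for $|\;|$, then some $R=R_{s,s'}$ satisfies $\|R\|\leq C_{p}$ and $\|[R,N_{n}]\|\leq C_{p}/k$.
\end{lemma}
\begin{proof}
By the law of large numbers there is $K_{0}$ such that, for $a=1,\frac12,\ldots,2^{-k}$, a binomial variable $\xi$ with parameters $K_{0}$ and $a$ satisfies
\[(aK_{0})^{1/2}\leq(\E\xi^{p/2})^{1/p}\leq2(aK_{0})^{1/2}.\]
Take $K>2K_{0}(k+1)^{4}$. Fix $j,j'$, put $d=j-j'$, and let $r_{s,s'}$ be the norm of the block of $R_{s,s'}$ from $V_{n,j'}$ to $V_{n,j}$.

An array whose only nonzero entry is a unit vector has $|x|_{j}=2^{\chi(j_{1}+j_{2})}$. Testing on such arrays gives $r_{s,s'}\leq2^{-\chi(d_{1}+d_{2})}$. An array that consists of $K_{0}$ unit vectors, all with the same $s'$, has $|x|_{j}$ between $K_{0}^{1/2}2^{\chi(j_{2}-2j_{1})}$ and twice this number. Testing on such arrays shows that, for each $s'$, fewer than $K_{0}$ values of $s$ satisfy $r_{s,s'}>2^{1+\chi(2d_{1}-d_{2})}$. In the same way, for each $s$, fewer than $K_{0}$ values of $s'$ satisfy $r_{s,s'}>2^{1+\chi(2d_{2}-d_{1})}$.

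As $j,j'$ vary, at most $2KK_{0}(k+1)^{4}<K^{2}$ pairs $(s,s')$ are exceptional. Let $R$ correspond to a pair that is not. The numbers $-d_{1}-d_{2}$, $2d_{1}-d_{2}$ and $2d_{2}-d_{1}$ have sum $0$, and two of them differ by $3\|d\|_{\infty}$. So the least of them is at most $-\|d\|_{\infty}$. Hence every block of $R$ on the diagonal $j-j'=d$ has norm at most $2^{1-\chi\|d\|_{\infty}}$. Summing over $d\in\mathbb{Z}^{2}$ gives $\|R\|\leq C_{p}$.

Let $N'$ act on $V_{n,j}$ as the lower left corner of the corresponding square. Then $\|N_{n}-N'\|\leq3/k$ and $\|[R,N']\|\leq\sum_{d}\frac3k\|d\|_{\infty}2^{1-\chi\|d\|_{\infty}}\leq C_{p}/k$.
\end{proof}

\begin{theorem}\label{nolift}
Let $p\in(1,\infty)\backslash\{2\}$. There is a unital homomorphism $\phi:C[0,1]\to B(l^{p})/K(l^{p})$ that is bounded below and is not of the form $\pi\circ\rho$ for any homomorphism $\rho:C[0,1]\to B(l^{p})$. Moreover, no operator $T$ with $\pi(T)=\phi(z)$ is a scalar type spectral operator.
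\end{theorem}
\begin{proof}
By taking adjoints we may assume that $p>2$.

{\it Step 1: the space.} Fix $k$ and take $K$ from Lemma \ref{local}. For an integer $\Lambda$ to be chosen, take $\Gamma_{n}$ and $c$ from Lemma \ref{graphs}. Let $\Z_{k,n}$ be the space of functions $f:\{1,\ldots,\Lambda\}\times\Gamma_{n}\to H_{n}$ with
\[\|f\|^{p}=\sum_{j}2^{(1+p\chi)(j_{1}+j_{2})}\,\E\Big(\sum_{t=1}^{\Lambda}\sum_{s\in I_{j},\,s'\in I_{j}'}\|f(t,W_{t})^{j}_{s,s'}\|^{2}\Big)^{\frac p2},\]
where the walk and the random sets are independent. This norm has three properties.
\begin{enumerate}[(a)]
\item $\Z_{k,n}$ is a $C_{p}$-retract. Indeed, up to scaling, its $j$th summand is the subspace of a Hilbert space valued $L^{p}$ space formed by the families $(1_{I_{j}}(s)1_{I_{j}'}(s')f(t,W_{t})_{s,s'}^{j})_{t,s,s'}$. To project onto it, apply Lemma \ref{stein} in turn to the walk, to $(1_{I_{j}}(s))_{s}$ and to $(1_{I_{j}'}(s'))_{s'}$, with the other two fixed. Then multiply by the indicators.
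\item The norm is within a factor $\Theta_{k}$ of the norm of $X_{p}(\Gamma_{n},H_{n})$, where $\Theta_{k}$ depends on neither $\Lambda$ nor $n$. This is because there are $(k+1)^{2}$ summands and $I_{j}=I_{j}'=\{1,\ldots,K\}$ with probability at least $2^{-2kK}$.
\item The norm is monotone in the numbers $\|f(t,v)^{j}_{s,s'}\|$. On functions supported at one site it is a constant multiple of $|\;|$.
\end{enumerate}
Choose $\Lambda$ so that $\Theta_{k}^{4}\Lambda^{-\epsilon_{p}}\leq1/k$.

The space $\Z_{k,n}$ contains one copy of $V_{n}$ for each $(t,v,s,s')$. Give this copy the {\it label} $(k,t,c(v),s,s')$. For fixed $k$ there are finitely many labels. Let $\mathcal{C}_{k}$ be the set of those that occur for infinitely many $n$. Put $\varepsilon_{n}=\frac1n+2\|N_{n}-S_{n}\|$. Choose $n_{k}$ so that, for $n\geq n_{k}$, only labels in $\mathcal{C}_{k}$ occur and $\Theta_{k}^{2}(k+1)^{3}\varepsilon_{n}\leq1/k$. Let
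\[\Z_{k}=(\oplus_{n\geq n_{k}}\Z_{k,n})_{l^{p}},\qquad\Z=(l^{p}\oplus\Z_{1}\oplus\Z_{2}\oplus\ldots)_{l^{p}}.\]
By (a), $\Z$ is isomorphic to $l^{p}$.

{\it Step 2: the extension.} Choose disjoint intervals $J_{\gamma}=[y_{\gamma}-r_{\gamma},y_{\gamma}+r_{\gamma}]\subset[0,\frac12]$ of positive length, one for each $\gamma\in\cup_{k}\mathcal{C}_{k}$. Let $D$ be a diagonal operator on $l^{p}$ whose entries form a dense subset of $[0,1]\backslash\cup_{\gamma}J_{\gamma}$, each repeated infinitely often. For a Lipschitz function $g$ on $[0,1]$, let $\psi(g)$ act as $g(D)$ on the first summand of $\Z$, and as $g(y_{\gamma}+r_{\gamma}Y_{n})$ on each copy of $V_{n}$ with label $\gamma$. Let $\|g\|_{\mathrm{Lip}}$ be the sum of $\|g\|_{\infty}$ and the Lipschitz constant.

The commutators of $g(y_{\gamma}+r_{\gamma}Y_{n})$ with $\mathrm{Re}\,N_{n}$ and $\mathrm{Im}\,N_{n}$ have norm at most $\varepsilon_{n}\|g\|_{\mathrm{Lip}}$. If $\|j-j'\|_{\infty}\geq2$, then for one of these two self-adjoint operators the spectra on $V_{n,j}$ and on $V_{n,j'}$ lie on opposite sides of an interval of length $2/k$. By the usual estimate for Sylvester's equation, the block of $g(y_{\gamma}+r_{\gamma}Y_{n})$ from $V_{n,j'}$ to $V_{n,j}$ then has norm at most $k\varepsilon_{n}\|g\|_{\mathrm{Lip}}$. We use (b) for these blocks, and (\ref{neighbor}) for the nine remaining values of $j-j'$. This gives
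\[\|\psi(g)|_{\Z_{k,n}}\|\leq72\|g\|_{\infty}+\Theta_{k}^{2}(k+1)^{3}\varepsilon_{n}\|g\|_{\mathrm{Lip}}.\]
The last term exceeds a given positive number for only finitely many pairs $(k,n)$. So $\psi(g)$ is bounded and $\|\psi(g)\|_{e}\leq72\|g\|_{\infty}$. Testing on weakly null sequences of eigenvectors gives $\|\psi(g)\|_{e}\geq\|g\|_{\infty}$. Since $\psi$ is linear, multiplicative and unital, $\pi\circ\psi$ extends to a unital homomorphism $\phi$ on $C[0,1]$ that is bounded below.

{\it Step 3: there is no lifting.} Suppose that $\phi=\pi\circ\rho$. As $\Z$ is reflexive, $\rho$ extends with the same norm to a homomorphism on the bounded Borel functions. Fix $k$. For $\gamma\in\mathcal{C}_{k}$, let $\Pi_{\gamma}$ be the coordinate projection of $\Z$ onto the copies with label $\gamma$.

Choose a piecewise linear $h:[0,1]\to[0,1]$ that agrees on each $J_{\gamma}$, $\gamma\in\mathcal{C}_{k}$, with the indicator of its right half, and that is continuous except at the midpoints of these intervals. Let $b_{\gamma}$ be a Lipschitz function supported in $J_{\gamma}$ and equal to $1$ near $y_{\gamma}$. Then
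\[\rho(h)\equiv\psi\Big(h\Big(1-\sum_{\gamma\in\mathcal{C}_{k}}b_{\gamma}^{2}\Big)\Big)+\sum_{\gamma\in\mathcal{C}_{k}}\psi(b_{\gamma})\rho(h)\psi(b_{\gamma}),\]
and the right side commutes with every $\Pi_{\gamma}$. So the operator $F=\sum_{\gamma\in\mathcal{C}_{k}}\Pi_{\gamma}\rho(h)\Pi_{\gamma}$ on $\Z_{k}$ is a compact perturbation of $\rho(h)|_{\Z_{k}}$. By (c) and averaging over signs, $\|F\|\leq\|\rho\|$.

Let $g_{+}$ be a Lipschitz function that is $1$ at the right endpoint and $0$ on the left half of each $J_{\gamma}$, $\gamma\in\mathcal{C}_{k}$. Define $g_{-}$ with left and right exchanged. The functions $h^{2}-h$, $(h-1)g_{+}$ and $hg_{-}$ are Lipschitz and vanish on these intervals. Therefore the operators
\begin{equation}\label{five}
F^{2}-F,\quad(F-I)\psi(g_{+}),\quad\psi(g_{+})(F-I),\quad F\psi(g_{-}),\quad\psi(g_{-})F
\end{equation}
are compact on $\Z_{k}$. Choose $n=n(k)\geq n_{k}$ so large that their diagonal entries at all sites over $\Gamma_{n}$ have norm at most $1/k$ on the Hilbert space $H_{n}$.

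By (b), $F$ is a color preserving operator of norm at most $\Theta_{k}^{2}\|\rho\|$ on $(\oplus_{m\geq n_{k}}X_{p}(\Gamma_{m},H_{m}))_{l^{p}}$. By Lemma \ref{diagonal} and the choice of $\Lambda$, there is a site $(t,v)$ with $v\in\Gamma_{n}$ and
\[\|F[t,v]^{2}-F[t,v]\|\leq(C_{p}\|\rho\|^{2}+1)/k.\]
Since $F$ preserves labels, $F[t,v]$ acts separately on each entry $(s,s')$. By (c), its norm for $|\;|$ is at most $\|\rho\|$. By Lemma \ref{local}, its action $R_{k}\in B(V_{n})$ on some entry satisfies $\|R_{k}\|\leq C_{p}\|\rho\|$ and $\|[R_{k},N_{n}]\|\leq C_{p}\|\rho\|/k$.

Thus the sequence $R_{k}$ is bounded, and $R_{k}^{2}-R_{k}$ and $[R_{k},S_{n}]$ tend to $0$. Moreover $g_{\pm}(y_{\gamma}+r_{\gamma}Y_{n})P_{n}^{\pm}=P_{n}^{\pm}$. So the last four operators in (\ref{five}) show that the last four operators in Lemma \ref{index} have norm at most $1/k$. This contradicts Lemma \ref{index}.

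{\it Step 4: scalar type operators.} Suppose that $\pi(T)=\phi(z)$ and that $T$ is of scalar type. Then $T=\rho(z)$ for a unital homomorphism $\rho:C(M)\to B(\Z)$, where $M$ is a closed disk containing $[0,1]$. Let $a=\pi(T)$ and $b=\pi(\rho(\overline{z}))$. As in Rosenblum's proof of Fuglede's theorem, the entire function
\[\lambda\mapsto e^{\lambda(b-a)}=e^{\lambda b-\overline{\lambda}a}\,e^{(\overline{\lambda}-\lambda)a}\]
is bounded, by $\|\rho\|\|\phi\|$, and so $b=a$. Hence $\pi(\rho(f))=\phi(f|_{[0,1]})$ for all $f\in C(M)$. If $r:M\to[0,1]$ is a retraction, then $g\mapsto\rho(g\circ r)$ lifts $\phi$, contrary to Step 3.
\end{proof}

\end{document}
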